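\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}

\begin{document}

\title{Toral factors and algebraic models for Smale spaces with a global product structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study connected, locally connected Smale spaces whose local product structure becomes a global one on some cover. Such a system is known to be an infra-nilmanifold automorphism if the deck group is virtually nilpotent, or, for Anosov diffeomorphisms, if the global product structure obeys a polynomial bound. We show that a one-sided exponential bound along pseudo-orbits is enough. With no bound at all, we show that the action on the first homology of the deck group is hyperbolic, that the associated map to a torus is onto, and that its periodic fibres are again Smale spaces of the same kind.
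\end{abstract}

\section{Introduction and Summary of Results}

This section describes the problem and states the theorems. The definitions are given in full in section 2.

Smale spaces, introduced by Ruelle \cite{ruelle}, are homeomorphisms $\varphi$ of compact metric spaces $X$ with local contracting and expanding coordinates. Putnam \cite{putnam} attached to them a $K$-theory ring, together with modules over it. Killough and Putnam \cite{kp} computed these structures for shifts of finite type, and pointed out how hard the computation is for other Smale spaces. Such computations start from a concrete model of the system. When the stable sets are totally disconnected, a model is provided by Wieler's inverse limits \cite{wieler}.

We consider the opposite situation, where $X$ is connected and locally connected. The only known examples are the hyperbolic automorphisms of infra-nilmanifolds. For Anosov diffeomorphisms, the conjecture that there are no others goes back to Smale \cite{smale} and Franks \cite{franks}. It holds in codimension one \cite{franks, newhouse}, on infra-nilmanifolds \cite{manning}, and under pinching conditions \cite{brinmanning}. Nekrashevych \cite{nek} raised the question for Smale spaces and extended the first and third of these results to them.

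A \emph{splitting} of $(X,\varphi)$ is a cover $M = A \times B$ of $X$ in which the sets $A \times \{b\}$ are the stable leaves and the sets $\{a\} \times B$ are the unstable leaves. We write $\Gamma$ for the deck group, $\varphi$ also for a lift of the map, and $[x,y]$ for the point where the stable leaf of $x$ meets the unstable leaf of $y$. For an Anosov diffeomorphism, having a splitting is called \emph{global product structure}. The conjecture then has two halves: that a splitting exists, and that a system with a splitting is algebraic. This paper concerns the second half.

Two earlier theorems are closest to ours. Nekrashevych \cite{nek} proved that a system is algebraic if it has a splitting with $\Gamma$ virtually nilpotent. Hammerlindl \cite{ham} proved that an Anosov diffeomorphism is algebraic if and only if it has \emph{polynomial} global product structure, meaning that the leafwise distances from $[x,y]$ to $x$ and $y$ are bounded by a polynomial in the distance from $x$ to $y$. Since the leaves have polynomial growth, that hypothesis forces $\Gamma$ to have polynomial growth, and Gromov's theorem \cite{gromov} applies.

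Our hypothesis gives no direct bound on the growth of $\Gamma$. Let $x_0, \ldots, x_k$ be a pseudo-orbit in $M$, with jumps of bounded but arbitrary size. The orbit of $[x_k, \varphi^k x_0]$ eventually comes close to that of $x_k$ and stays there. We say that the splitting has \emph{exponential type} if the time this takes is $O(k)$. In the smooth case, this says that the stable distance between the two points is at most exponential in $k$. Polynomial global product structure implies it (Lemma \ref{poly}).

\begin{theo}\label{main}
Let $(X,\varphi)$ be a connected, locally connected Smale space. Then $(X,\varphi)$ is topologically conjugate to a hyperbolic automorphism of an infra-nilmanifold if and only if it has a splitting of exponential type.
\end{theo}

In particular, such a space $X$ is a manifold. Here are two geometric forms of the result; $d^s$ and $d^u$ denote distances within the leaves.

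\begin{cor}\label{anosov}
Let $\varphi$ be an Anosov diffeomorphism of a closed connected manifold, with global product structure. Suppose that there is a constant $C$ for which one of the following holds.
\begin{enumerate}
\item For all $\xi, \xi'$ in the universal cover of the mapping torus, the strong stable leaf of $\xi'$ for the suspension flow meets the weak unstable leaf of $\xi$ within strong stable distance $e^{C(1 + d(\xi,\xi'))}$ of $\xi'$.
\item In the universal cover, $d^s(x',[x',y]) \leq C(1 + d^s(x,y))$ whenever $d^u(x,x') \leq 1$ and $y$ is in the stable leaf of $x$.
\end{enumerate}
Then $\varphi$ is topologically conjugate to a hyperbolic automorphism of an infra-nilmanifold.
\end{cor}

The proof builds the nilmanifold one torus at a time, and most of it applies to an arbitrary splitting. Let $\Z^k$ be the quotient of $H_1(\Gamma)$ by its torsion, let $\Gamma_0$ be the kernel of $\Gamma \to \Z^k$, and let $L$ be the automorphism of $\Z^k$ induced by $\varphi$.

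\begin{theo}\label{torus}
Let $(X,\varphi)$ be a connected, locally connected Smale space with a splitting.
\begin{enumerate}
\item The matrix $L$ has no eigenvalue of modulus one.
\item There is a factor map of $(X,\varphi)$ onto $(\T^k, L)$.
\item If $X_0$ is the fibre over a point fixed by $L^n$, then $(X_0, \varphi^n)$ is a connected, locally connected Smale space, and it has a splitting with deck group $\Gamma_0$. This splitting has exponential type if the original one does.
\end{enumerate}
\end{theo}

Whether an Anosov diffeomorphism acts hyperbolically on first homology is an old problem; see Hirsch \cite{hirsch}. The first statement settles it under global product structure.

Of course, the theorem says nothing when $k=0$. Let $\omega \geq 1$ be the exponential growth rate of word length in $\Gamma$ under iteration of $\varphi$. The next result detects when a torus appears.

\begin{theo}\label{betti}
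For any splitting of a connected, locally connected Smale space, $\omega > 1$ if and only if some subgroup of finite index in $\Gamma$ has infinite abelianization.
\end{theo}

The exponential bound is needed for only one step, which is the following.

\begin{theo}\label{growth}
If the splitting has exponential type and $X$ is not a point, then $\omega > 1$.
\end{theo}

We do not prove the whole conjecture. We do not show that a splitting exists, and we have not been able to remove the bound from Theorem \ref{growth}.

Several ideas are borrowed. Our notion of size is the log-scale of \cite{nek}, which comes from Fried's metrics \cite{fried}. Obtaining an isometric action by iterating an automorphism is familiar from work of Paulin \cite{paulin}, and passing from there to a Lie group follows the pattern of \cite{gromov}. The map to the torus is that of Franks \cite{franks}. The use of extremal orbit segments in section 5 is in the spirit of ergodic optimization and the joint spectral radius, and the use of local fields is due to Tits \cite{tits}.

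Section 2 contains background. Theorem \ref{growth} is proved in section 3. In section 4 we turn exponential growth into an action on a nilpotent Lie group, and in section 5 we restrict the linear representations of $\Gamma$. Section 6 contains the proofs of Theorems \ref{torus} and \ref{betti}, and section 7 those of Theorem \ref{main} and its corollary.

\section{Smale spaces}

\subsection{Dynamics}

We use the standard definition \cite{ruelle, putnam}. The metric $d$ on $X$ comes with a bracket $[\cdot,\cdot]$, defined for nearby points, and a constant $\theta > 1$. For small $\epsilon$, the local stable and unstable sets are
$$
V^s(x,\epsilon) = \{ y \mid d(x,y) \leq \epsilon, \ [x,y] = y \}, \qquad
V^u(x,\epsilon) = \{ y \mid d(x,y) \leq \epsilon, \ [x,y] = x \}.
$$
The map $\varphi$ multiplies distances in $V^s(x,\epsilon)$ by at most $\theta^{-1}$, and $\varphi^{-1}$ does the same in $V^u(x,\epsilon)$. Stable and unstable classes carry their usual locally compact topologies. The map $\varphi$ is expansive, so its entropy $h(\varphi)$ is finite.

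A power $\varphi^n$, $n \geq 1$, is a Smale space with constant $\theta^n$. A lift of $\varphi$ to a finite cover is a Smale space with the same constant and entropy. From now on $X$ is connected and locally connected. We do not assume that $\varphi$ is mixing.

\subsection{Splittings}

\begin{definition}
A \emph{splitting} is a regular covering $p : M = A \times B \to X$ to which $\varphi$ lifts, with $A$ and $B$ connected and locally connected, such that the following hold. The map $p$ locally carries the bracket $[(a,b),(a',b')] = (a',b)$ to that of $X$. It takes each $A \times \{b\}$ homeomorphically onto a stable class, and each $\{a\} \times B$ homeomorphically onto an unstable class.
\end{definition}

Regularity, connectedness and the existence of the lift are in fact automatic \cite{nek}. The deck group $\Gamma$ is finitely generated. We fix a lift $\varphi$ and put $G = \Gamma \rtimes \langle \varphi \rangle$, with $\langle \varphi \rangle \cong \Z$. This group acts on $A$ and on $B$, and diagonally on $M$. The same space $M$ is a splitting for powers of $\varphi$, for $\varphi^{-1}$ with $A$ and $B$ exchanged, and for $M/\Gamma'$ whenever $\Gamma'$ has finite index in $\Gamma$ and is normal in $G$.

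We will use the main theorem of \cite{nek}, in the following form.

\begin{theo}[Nekrashevych]\label{nekthm}
A connected, locally connected Smale space which has a splitting with virtually nilpotent deck group is topologically conjugate to a hyperbolic automorphism of an infra-nilmanifold.
\end{theo}

Fix a small $\epsilon$. An \emph{unstable pair} consists of two points $x,y$ in one leaf $\{a\} \times B$; these pairs form the space $A \times B \times B$. The \emph{size} of the pair is
$$
|x,y|_u = \min \{ n \in \Z \mid p(\varphi^{-n} y) \in V^u(p(\varphi^{-n} x), \epsilon) \},
$$
with $|x,x|_u = -\infty$. We put $U_n(x) = \{ y \mid |x,y|_u \leq n \}$. The size $|x,y|_s$ of a stable pair is defined in the same way using $\varphi^{-1}$, so that $\varphi$ lowers it by one.

\begin{lemma}\label{size}
There are positive integers $\kappa$ and $P$ with the following properties.
\begin{enumerate}
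\item Size is symmetric and $\Gamma$-invariant, and $|\varphi x, \varphi y|_u = |x,y|_u + 1$.
\item $|x,z|_u \leq \max\{|x,y|_u, |y,z|_u\} + \kappa$. If $|x_j,x_{j+1}|_u \leq n - j\kappa$ for all $j \geq 0$, then every $x_j$ is in $U_{n+\kappa}(x_0)$.
\item The set of pairs of size at most $n$ is closed, is compact modulo $\Gamma$, and contains a neighbourhood of the set of pairs of size at most $n-1$. Size is bounded above on compact sets of pairs. The sets $U_n(x)$ are compact and form a neighbourhood base at $x$ in its leaf.
\item For $m \leq n$, each $U_n(x)$ is covered by $P^{n-m}$ sets of the form $U_m(y)$.
\end{enumerate}
\end{lemma}

\paragraph{Proof:}
Part 1 is clear. The first claim in part 2 holds if $\theta^\kappa \geq 2$, and the second follows by induction, starting from the end of the sequence. For part 3 we may take $n=0$. As $\epsilon$ is small, each $\epsilon$-ball in $X$ lies in the image of one of finitely many relatively compact boxes $A' \times B'$ on which $p$ is injective and respects the bracket. Up to $\Gamma$, the pairs of size at most $0$ are then the unstable pairs in one of these boxes with $d(px,py) \leq \epsilon$. Those of size at most $-1$ satisfy $d(px,py) \leq \epsilon/\theta$. This gives part 3. By compactness, each $U_1(x)$ is covered by a bounded number $P$ of sets $U_0(y)$. Applying powers of $\varphi$ gives part 4.
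\qed

\medskip
The same statements hold for stable pairs. Now fix a compact set $D \subset M$ whose interior meets every $\Gamma$-orbit. We take it so large that $\cN = \Gamma (D \times D)$ contains all stable and unstable pairs of size at most $0$. Let $\ell(x,y)$ be the least number of steps in a chain from $x$ to $y$ whose consecutive pairs are in $\cN$. This is a $\Gamma$-invariant metric, finite because $M$ is connected. It is bounded on compact sets, and $\{ (x,y) \mid \ell(x,y) \leq r\}$ is compact modulo $\Gamma$. The bracket is continuous, so for each $r$ there is $r'$ with
\begin{equation}\label{bracket}
\ell(x,y) \leq r \quad \Longrightarrow \quad |x,[x,y]|_s \leq r' \ \text{ and } \ |y,[x,y]|_u \leq r'.
\end{equation}

For $n \geq 0$, define
$$
\Lambda_n = \max \{ \ell(\varphi^n x, \varphi^n y) \mid (x,y) \in \cN \}, \qquad \omega = \lim_{n \to \infty} \Lambda_n^{1/n}.
$$
The limit exists because $\Lambda_{n+m} \leq \Lambda_n \Lambda_m$. (If $X$ is a point, we put $\omega=1$.) Since $(M,\ell)$ is quasi-isometric to $\Gamma$, this is the growth rate of the introduction. It does not change on passing to a finite cover.

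\subsection{Exponential type}

An \emph{$r$-pseudo-orbit} of length $k \geq 1$ is a sequence $x_0, \ldots, x_k$ in $M$ with $\ell(\varphi x_{i-1}, x_i) \leq r$ for $1 \leq i \leq k$.

\begin{definition}\label{exptype}
A splitting has \emph{exponential type} if for every $r$ there is $C$ such that every $r$-pseudo-orbit $x_0, \ldots, x_k$ satisfies
$$
| x_k, [x_k, \varphi^k x_0] |_s \leq Ck.
$$
\end{definition}

Changing $\epsilon$, the metric on $X$ or the set $D$ changes sizes by a bounded amount and $\ell$ by a bounded factor. If $\psi$ is another lift, the deck transformations $\psi^i \varphi^{-i}$ turn pseudo-orbits of $\varphi$ into pseudo-orbits of $\psi$. So the property depends on none of these choices. It passes to finite covers, and to positive powers of $\varphi$.

For an Anosov diffeomorphism, $\varphi$ contracts the stable leaves uniformly, and hence
\begin{equation}\label{logbound}
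|x,y|_s \leq C \log(2 + d^s(x,y)).
\end{equation}

\begin{lemma}\label{poly}
If an Anosov diffeomorphism has polynomial global product structure, its universal cover is a splitting of exponential type.
\end{lemma}

\paragraph{Proof:}
For an $r$-pseudo-orbit we have $\ell(x_k, \varphi^k x_0) \leq r(1 + \Lambda_1 + \cdots + \Lambda_1^{k-1})$. The polynomial bound makes $d^s(x_k, [x_k,\varphi^k x_0])$ at most exponential in $k$. Now use (\ref{logbound}).
\qed

\section{Growth in the deck group}

If $B$ is a point, then $p$ is injective and $X$ is a single compact stable leaf. Stable sizes are then bounded above, while $\varphi^{-1}$ increases them, so $X$ is a point. In this section we assume that $B$ is not a point.

\subsection{Chains in unstable leaves}

Let $\nu_n$ be the least number such that every unstable pair of size at most $0$ is joined, within its leaf, by a chain of at most $\nu_n$ steps of size at most $-n$.

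\begin{lemma}\label{nu}
The numbers $\nu_n$ are finite, and the limit $\beta = \lim \nu_n^{1/n}$ exists. We have $\beta \geq \theta$, and $\nu_n \geq \beta^n$ for all $n$.
\end{lemma}

\paragraph{Proof:}
Since $B$ is connected, any given pair is joined by a chain with steps of size at most $-n-1$. By Lemma \ref{size}(3), the same intermediate $B$-coordinates give a chain with steps of size at most $-n$ for all nearby pairs. Compactness modulo $\Gamma$ shows that $\nu_n$ is finite. Refining each step of a chain gives $\nu_{n+m} \leq \nu_n \nu_m$, so $\beta = \inf \nu_n^{1/n}$. Finally, for a fixed pair $x \neq y$ of size at most $0$, we have $0 < d(px,py) \leq \nu_n \epsilon \theta^{-n}$.
\qed

\medskip
We need nearly optimal chains which stay in a region that does not depend on how nearly optimal they are.

\begin{lemma}\label{chains}
There is $R$ with the following property. For every $\tau > \beta$ there is $C_\tau$ such that, for all $m \geq 0$, every unstable pair $x,y$ of size at most $0$ is joined by a chain in $U_R(x)$ having at most $C_\tau \tau^m$ steps, each of size at most $-m$.
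\end{lemma}

\paragraph{Proof:}
Let $q \geq \kappa$. By Lemma \ref{size}(2), a chain from $x$ with at most $\nu_q$ steps of size at most $-q$ lies in $U_{R_q}(x)$, for some $R_q \geq 0$. Refine such a chain repeatedly, replacing each step by at most $\nu_q$ steps whose sizes are smaller by $q$. After $j$ rounds in all, there are at most $\nu_q^j$ steps, of size at most $-jq$. By Lemma \ref{size}(2) again, all the points lie in $U_{R_q + \kappa}(x)$.

Given $\tau$, choose $q \geq \kappa$ with $\nu_q \leq \tau^q$. First carry out the procedure with $\kappa$ in place of $q$, until the steps have size at most $-R_q - \kappa$. Then refine each of these steps by $\lceil m/q \rceil$ rounds of the procedure for $q$. Every point added in the second stage is within size $0$ of a point from the first. So $R = R_\kappa + 2\kappa$ works.
\qed

\subsection{The lower bound}

The idea is that a short path in $M$ can be pushed into an unstable leaf. The pushing is harmless at fine enough scales, and exponential type says how fine they have to be. The following implies Theorem \ref{growth}.

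\begin{prop}\label{omega}
If the splitting has exponential type, then $\omega \geq \beta \geq \theta$.
\end{prop}

\paragraph{Proof:}
Fix $n \geq 1$. We show that $\Lambda_n \geq \beta^n$. Let $x,y$ be any unstable pair of size at most $0$, and let $k \geq 1$.

Start with the chain $x,y$. Apply $\varphi^n$ and replace each step by at most $\Lambda_n$ steps in $\cN$, and do this $k$ times. The result is a chain
$$
\varphi^{kn} x = z_0, \ z_1, \ \ldots, \ z_t = \varphi^{kn} y, \qquad t \leq \Lambda_n^k,
$$
with steps in $\cN$. In each round, every new point is within $\ell$-distance $\Lambda_n$ of the image of an old one (in the first round, of $\varphi^n x$). Hence each $z_i$ is the end of a $\Lambda_n$-pseudo-orbit of length $kn$ which starts at $x$.

Let $c \geq 0$ be an integer serving as $r'$ in (\ref{bracket}) for $r=2$. The point $w_i = [z_i, z_{i-1}]$ lies in $U_c(z_{i-1})$. Let $\tau > \beta$ and $m \geq 0$. By Lemma \ref{chains}, we can join $z_{i-1}$ to $w_i$ inside $U_{R+c}(z_{i-1})$ by at most $C_\tau \tau^{m+c}$ steps of size at most $-m$. Any point $v$ of this chain has $\ell(v,z_{i-1}) \leq c'$, where $c'$ depends only on $R + c$. So $v$ is the end of a $(\Lambda_n + c')$-pseudo-orbit of length $kn$ starting at $x$. Writing $v' = [v, \varphi^{kn} x]$, we obtain
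$$
|v,v'|_s \leq Ckn .
$$
Here the integer $C$ depends on $n$, but not on $x, y, k, m$ or $\tau$.

Now take $m = Ckn$. If $v_1, v_2$ are consecutive points of one of these chains, then
$$
|\varphi^m v_1, \varphi^m v_2|_u \leq 0, \qquad |\varphi^m v_1, \varphi^m v_1'|_s \leq 0.
$$
Thus $\ell(\varphi^m v_2, \varphi^m v_1') \leq 2$. Since $v_2' = [v_2,v_1']$, it follows from (\ref{bracket}) that $|v_1',v_2'|_u \leq c - m$. Also $w_i' = z_i'$, because $w_i$ and $z_i$ are on the same stable leaf. The projected chains therefore fit together into a single chain from $\varphi^{kn}x$ to $\varphi^{kn}y$, inside their unstable leaf. Apply $\varphi^{-kn}$ to it. As the pair $x,y$ was arbitrary, for large $k$ we get
$$
\beta^{kn + Ckn - c} \ \leq \ \nu_{kn + Ckn - c} \ \leq \ \Lambda_n^k \, C_\tau \, \tau^{Ckn + c}.
$$
Taking $k$th roots and letting $k \to \infty$ gives $\beta^{n + Cn} \leq \Lambda_n \tau^{Cn}$. Finally, let $\tau$ decrease to $\beta$.
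\qed

\section{Self-similar pseudo-metrics}

In sections 4, 5 and 6 the splitting is arbitrary.

\begin{definition}
A pseudo-metric $\delta$ on $B$ is \emph{self-similar}, with ratio $\lambda > 1$, if it is continuous and $\Gamma$-invariant and $\delta(\varphi b, \varphi b') = \lambda \delta(b,b')$ for all $b, b'$.
\end{definition}

We also regard $\delta$ as a pseudo-metric on $M$ which vanishes on stable pairs.

\subsection{Existence}

\begin{prop}\label{exist}
If $1 < \lambda < \omega$, there is a non-zero self-similar pseudo-metric with ratio $\lambda$.
\end{prop}

\paragraph{Proof:}
A chain $x_0, \ldots, x_t$ in $M$ has \emph{type} $(n_1, \ldots, n_t) \in \Z^t$ if $(\varphi^{n_i} x_{i-1}, \varphi^{n_i} x_i)$ is in $\cN$ for each $i$. The \emph{weight} of the type is $\sum_i \lambda^{-n_i}$. Let $\delta(x,y)$ be the infimum of the weights of chains from $x$ to $y$. This is a $\Gamma$-invariant pseudo-metric which $\varphi$ multiplies by $\lambda$. It vanishes on stable pairs, so it descends to $B$. It is at most $\lambda^{|x,y|_u}$ on unstable pairs, so it is continuous.

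Suppose that $\delta = 0$. Then each pair in $\cN$ is joined by a chain of weight less than $1/3$. Adding one step of weight less than $1/3$ at each end, we get a single type which serves all nearby pairs. By compactness modulo $\Gamma$, there are finitely many types, each of weight less than $1$, such that every pair in $\cN$ is joined by a chain of one of them. All their entries $n_i$ are positive, and for large $n$,
$$
\Lambda_n \leq \max \sum_i \Lambda_{n - n_i},
$$
the maximum being over these types. By induction, $\Lambda_n \leq C\lambda^n$ for some $C$. This contradicts $\lambda < \omega$.
\qed

\subsection{Local compactness}

Let $\delta$ be self-similar with ratio $\lambda$. Let $(Y,\delta)$ be the completion of the associated metric space, and $\pi : M \to Y$ the natural map. The group $\Gamma$ acts on $Y$ by isometries, and $\varphi$ acts as a dilation. By Lemma \ref{size}(3), there is $c$ with
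\begin{equation}\label{holder}
\delta(x,y) \leq c \, \lambda^{|x,y|_u}
\end{equation}
for all unstable pairs.

Every $\Gamma$-orbit in $Y$ is dense. Indeed, $\pi(D)$ is bounded, so there is $r$ such that every orbit is $r$-dense. The map $\varphi^{-n}$ permutes the orbits, so every orbit is $r\lambda^{-n}$-dense.

The next result is where the global product structure is essential. The analogous space for a pseudo-Anosov map is an $\R$-tree, which is not locally compact.

\begin{prop}\label{proper}
Closed balls in $Y$ are compact. Moreover, there is $R$ such that $\pi(U_{n+R}(x))$ contains the closed ball of radius $\lambda^n$ about $\pi(x)$, for all $x \in M$ and $n \in \Z$. In particular, $\pi$ is onto.
\end{prop}

\paragraph{Proof:}
Suppose that some ball is not totally bounded. After applying a power of $\varphi$, we find $\eta > 0$ and an infinite sequence in $B$, of $\delta$-diameter less than $1/2$, whose mutual $\delta$-distances exceed $\eta$. Choose $q \geq \kappa$ with $2\sum_{i \geq 1} \lambda^{-iq} \leq \eta/2$, and let $Q$ be any positive integer.

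Let $x = (a,b)$ be in $M$. Since orbits are dense, some $\Gamma$-translate of the sequence provides $b_1, \ldots, b_Q$ with $\delta(b,b_i) < 1$ and $\delta(b_i,b_j) > \eta$ for $i \neq j$. The points $y_i = (a,b_i)$ lie on the unstable leaf of $x$. The same $b_i$ serve all points near $x$, and the sizes $|x,y_i|_u$ are locally bounded. By compactness modulo $\Gamma$, there is $R_Q$ such that for every $x$ we may take the $y_i$ in $U_{R_Q}(x)$. Applying powers of $\varphi$, for every $x$ and $j$ there are $y_1, \ldots, y_Q$ in $U_{R_Q - jq}(x)$ with
$$
\delta(x,y_i) < \lambda^{-jq}, \qquad \delta(y_i,y_{i'}) > \eta \lambda^{-jq} \quad (i \neq i').
$$

Start from one point $x$ and apply this with $j=0$. Apply it with $j=1$ to each resulting point, and continue up to $j = k-1$. This produces $Q^k$ points, all in $U_{R_Q + \kappa}(x)$ by Lemma \ref{size}(2). If the choices leading to two of them first differ at stage $j$, their distance is at least
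$$
\lambda^{-jq}\Big(\eta - 2\sum_{i \geq 1} \lambda^{-iq}\Big) \geq \tfrac{1}{2}\eta \lambda^{-kq}.
$$
By (\ref{holder}), their mutual sizes exceed $-kq - c_1$, for an integer $c_1$ independent of $k$. No two of them lie in one set $U_{-kq - c_1 - \kappa}(y)$, so Lemma \ref{size}(4) gives
$$
Q^k \leq P^{\,kq + R_Q + c_1 + 2\kappa}.
$$
Letting $k \to \infty$ yields $Q \leq P^q$. But $q$ was chosen before $Q$, so this is a contradiction. As $Y$ is complete, closed balls are compact.

For the second statement we may take $n=0$. Given $x$, choose finitely many points of $B$ whose images are $\lambda^{-\kappa}$-dense in the ball of radius $2$ about $\pi(x)$. Arguing by compactness as before, we find $R_0$ such that, for every $x$, each point within distance $1$ of $\pi(x)$ is within $\lambda^{-\kappa}$ of $\pi(U_{R_0}(x))$. Let $\delta(y,\pi(x)) \leq 1$ and put $x_0 = x$. By rescaling, we can choose $x_1, x_2, \ldots$ successively with
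$$
x_{j+1} \in U_{R_0 - j\kappa}(x_j), \qquad \delta(y, \pi(x_j)) \leq \lambda^{-j\kappa}.
$$
These points lie in the compact set $U_{R_0 + \kappa}(x)$, and any limit point maps to $y$.
\qed

\subsection{The Lie structure}

We need two results from metric geometry. The first is \cite[Theorem D]{cklno}, with the remarks following it. A connected, locally compact metric space which has a transitive isometry group and a bijective dilation is isometric to a simply connected nilpotent Lie group with a left-invariant metric inducing its topology. The second is \cite[Theorem 1.2]{kl}. Every isometry between connected nilpotent Lie groups with such metrics is affine, and the isometry group of one of them is a Lie group.

\begin{prop}\label{lie}
Let $\delta$ be non-zero and self-similar with ratio $\lambda$. Then the closure of $\Gamma$ in the isometry group of $Y$ is a Lie group acting transitively. Moreover, $G$ acts affinely on a non-zero finite dimensional real vector space $V$ in such a way that
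\begin{enumerate}
\item the orbits of $\Gamma$ are dense, and its linear parts lie in a compact group, and
\item the eigenvalues of the linear part of $\varphi$ have modulus at least $\lambda$.
\end{enumerate}
\end{prop}

\paragraph{Proof:}
By Proposition \ref{proper}, $Y$ is connected and its closed balls are compact. The orbits of $\Gamma$ are dense, so its closure is transitive by the Arzel\`a--Ascoli theorem. Thus $Y$ is a non-trivial simply connected nilpotent Lie group, with a Lie group of isometries. The elements of $\Gamma$ are affine. So is $\varphi$, which is an isometry from $(Y,\lambda\delta)$ to $(Y,\delta)$. Let $V = Y/[Y,Y]$, with quotient map $f$. The stabilizer of the identity $e$ in the isometry group is compact, which gives part 1.

Fix a norm on $V$, and let $c$ bound $\|f\|$ on the closed unit ball about $e$. If $\delta(e,y) \leq 1/j$ for a positive integer $j$, then $\delta(e,y^j) \leq 1$, and so $\|f(y)\| \leq c/j$. The automorphism part $\varphi_0$ of $\varphi$ is a dilation of ratio $\lambda$. Hence $\|f(\varphi_0^{-n}y)\| \leq c/\lfloor \lambda^n \rfloor$ for $y$ in the unit ball. The image of that ball is a neighbourhood of $0$, and part 2 follows.
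\qed

\section{Linear representations}

To obtain translations of $V$, we must dispose of the linear parts of $\Gamma$. For $n \geq 0$, let
$$
\cO_n = \{ g \in \Gamma\varphi^n \mid gD \cap D \neq \emptyset \}.
$$
This finite, non-empty set records the orbit segments of length $n$. The next lemma says that any deck transformation can be inserted between two long segments, at a cost which does not depend on it.

\begin{lemma}\label{insert}
We have $\cO_{2n} \subset \cO_n \cO_n$. Moreover, there is a finite set $F \subset \Gamma$ such that, for every $\gamma \in \Gamma$ and all sufficiently large $n$,
$$
\cO_n \gamma \, \cO_n \subset F \cO_{2n} F.
$$
\end{lemma}

\paragraph{Proof:}
Let $g \in \cO_{2n}$, with $x$ and $gx$ in $D$. Choose $h \in \Gamma\varphi^n$ with $hx \in D$. Then $h$ and $gh^{-1}$ are in $\cO_n$.

Let $D' = \{ z \mid \ell(z,D) \leq 1\}$, and choose a finite symmetric set $F$ with $D' \subset FD$. Given $\gamma$, by (\ref{bracket}) there is $R$ such that $z = [x,\gamma y]$ satisfies $|x,z|_s \leq R$ and $|\gamma y, z|_u \leq R$ for all $x,y \in D$. Let $n \geq R$ and $g,h \in \cO_n$. Choose $x,y \in D$ with $gx$ and $h^{-1}y$ in $D$, and put $w = h^{-1}\gamma^{-1}z$. Then $|gx,gz|_s \leq 0$ and $|h^{-1}y, w|_u \leq 0$. So both $w$ and $g\gamma h w = gz$ are in $D'$, which gives $g\gamma h \in F\cO_{2n}F$.
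\qed

\medskip
The theorems of Burnside, Schur, Kolchin and Auslander--Swan used below can be found in \cite{wehrfritz}.

\begin{prop}\label{roots}
Let $\rho : G \to GL_d(\C)$ be a representation. For every $\gamma \in \Gamma$, the eigenvalues of $\rho(\gamma)$ are roots of unity.
\end{prop}

\paragraph{Proof:}
Suppose that $\rho(\gamma_0)$ has an eigenvalue $t$ of infinite order. Conjugation by $\varphi$ permutes the isomorphism classes of the composition factors of $\rho|_\Gamma$. A factor in which $\gamma_0$ has the eigenvalue $t$ therefore extends to $\Gamma \rtimes \langle \varphi^q \rangle$ for some $q \geq 1$. Replacing $\varphi$ by $\varphi^q$, we may assume that $\rho|_\Gamma$ is irreducible. By Burnside's theorem, $\rho(\Gamma)$ spans the full matrix algebra.

The field generated by $t$ and the entries of $\rho(G)$ is finitely generated. By \cite[Lemma 4.1]{tits}, it embeds in a locally compact field $K$ with an absolute value for which $|t| \neq 1$. We now work in $M_d(K)$, which is still spanned by $\rho(\Gamma)$, and let $\|\cdot\|$ denote the largest absolute value of an entry.

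Choose $g_n \in \cO_n$ maximizing $\|\rho(g_n)\|$, and let $c_n$ be an entry of $\rho(g_n)$ of largest absolute value. Along a subsequence, $\rho(g_n)/c_n$ converges to a non-zero matrix $T$. By the two parts of Lemma \ref{insert}, there is $C$, independent of $\gamma$, such that
$$
\|\rho(g_n \gamma g_n)\| \leq C |c_n|^2
$$
for all large $n$. Hence $\|T\rho(\gamma)T\| \leq C$ for every $\gamma \in \Gamma$. So some non-zero linear functional on $M_d(K)$ is bounded on $\rho(\Gamma)$. The functionals with this property form a subspace which is invariant under left and right multiplication by $\rho(\Gamma)$, and hence by $M_d(K)$. That subspace must be the whole dual. Thus $\rho(\Gamma)$ is bounded, which is impossible as $|t| \neq 1$.
\qed

\begin{cor}\label{polycyclic}
If $\Gamma$ is virtually polycyclic, then it is virtually nilpotent.
\end{cor}

\paragraph{Proof:}
The group $G$ is virtually polycyclic, so it embeds in some $GL_d(\Z)$ by the Auslander--Swan theorem. By Proposition \ref{roots}, the elements of $\Gamma$ have only finitely many characteristic polynomials. Those congruent to the identity modulo a large prime are therefore unipotent. They form a subgroup of finite index, which is nilpotent by Kolchin's theorem.
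\qed

\medskip
An additive version of the same argument gives part 1 of Theorem \ref{torus}.

\begin{prop}\label{hyperbolic}
The matrix $L$ has no eigenvalue of modulus one.
\end{prop}

\paragraph{Proof:}
Let $c : \Gamma \to \C$ be a homomorphism with $c(\varphi\gamma\varphi^{-1}) = \mu c(\gamma)$, where $|\mu| = 1$. We must show that $c = 0$. Extend $c$ to $G$ by $c(\gamma\varphi^n) = c(\gamma)$, so that $c(gh) = c(g) + \mu^n c(h)$ for $g \in \Gamma\varphi^n$.

Fix $\gamma \in \Gamma$, and take $n$ large enough for Lemma \ref{insert}. Choose $\zeta$ of modulus one with $\zeta\mu^n c(\gamma) = |c(\gamma)|$. Let $m_1$ and $m_2$ be the maxima on $\cO_n$ of $\mathrm{Re}(\zeta c)$ and $\mathrm{Re}(\zeta\mu^n c)$, attained at $g$ and $h$ respectively. Then
$$
\mathrm{Re}\,(\zeta c(g\gamma h)) = m_1 + |c(\gamma)| + m_2.
$$
On the other hand, $g\gamma h$ is in $F\cO_n\cO_n F$, so the left side is at most $m_1 + m_2 + 2\max_F |c|$. Thus the homomorphism $c$ is bounded on $\Gamma$, and so it is zero.
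\qed

\section{Toral factors}

\subsection{The map to the torus}

Write $\bar\gamma$ for the image of $\gamma \in \Gamma$ in $\Z^k$. Theorem \ref{torus} is trivial for $k=0$, so assume $k \geq 1$. Let $\R^k = E^s \oplus E^u$ be the hyperbolic decomposition for $L$. Both summands are non-zero, since $\det L = \pm 1$.

Using a partition of unity, choose a continuous map $f : M \to \R^k$ with $f(\gamma x) = f(x) + \bar\gamma$. The function $f \circ \varphi - Lf$ is $\Gamma$-invariant, and so bounded. Write its components as $e_s + e_u$, and put
$$
\Pi = f + \sum_{j \geq 0} L^{-j-1} e_u \circ \varphi^j - \sum_{j \geq 0} L^j e_s \circ \varphi^{-j-1}.
$$
Then $\Pi(\gamma x) = \Pi(x) + \bar\gamma$ and $\Pi \circ \varphi = L\Pi$. The difference $\Pi(x) - \Pi(y)$ is bounded on $\cN$. For a stable pair, $L^n(\Pi(x) - \Pi(y))$ is thus bounded as $n \to +\infty$, so $\Pi(x) - \Pi(y)$ is in $E^s$. The same reasoning applies to unstable pairs, and we get
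$$
\Pi(a,b) = \Pi_s(a) + \Pi_u(b), \qquad \Pi_s : A \to E^s, \quad \Pi_u : B \to E^u.
$$

Choose $\lambda > 1$ smaller than the moduli of the eigenvalues of $L$ on $E^u$. For $v \in E^u$, put
$$
|v| = \sup_{n \in \Z} \lambda^{-n} \min\{1, \|L^n v\|\}.
$$
Then $|v - v'|$ is a complete metric inducing the usual topology, and $|Lv| = \lambda|v|$. So $\delta_0(b,b') = |\Pi_u(b) - \Pi_u(b')|$ is self-similar. The projection of $\Z^k$ to $E^u$ is a spanning subgroup invariant under $L^{-1}$, and hence is dense. The space $Y$ attached to $\delta_0$ is therefore $E^u$. By Proposition \ref{proper}, $\Pi_u$ is onto. By symmetry $\Pi_s$ is onto, and so $\Pi$ induces a factor map of $X$ onto $\T^k$. This proves part 2 of Theorem \ref{torus}.

\subsection{The fibres}

We first show that two points of a fibre can be joined without moving far from the fibre.

\begin{lemma}\label{nearfibre}
If $\Pi_u(b) = \Pi_u(b')$, then for every $\eta > 0$ there is a continuum $K \subset B$ containing $b$ and $b'$ such that $\Pi_u(K)$ has diameter less than $\eta$.
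\end{lemma}

\paragraph{Proof:}
For any two points of $B$, let $\delta_1$ be the infimum of the diameters of $\Pi_u(K)$ over the continua $K$ which contain both. Since $B$ is connected, locally connected and locally compact, $\delta_1$ is finite and continuous. It is a self-similar pseudo-metric, and $\delta_1 \geq \delta_0$. Let $Y_1$ be the associated space and $f_1 : Y_1 \to E^u$ the induced surjection.

By Proposition \ref{lie}, the closure $H$ of $\Gamma$ is a Lie group acting transitively on $Y_1$. For $g \in H$, the vector $f_1(gy) - f_1(y)$ is independent of $y$, since this is so for $g \in \Gamma$. This defines a continuous homomorphism of $H$ onto $E^u$. So $f_1$ is a map of homogeneous spaces of $H$, and hence a locally trivial bundle whose fibres are manifolds. The total space is connected and the base is contractible, so the fibres are connected.

The map $B \to Y_1$ is onto, by Proposition \ref{proper}. It follows that $b$ and $b'$ are joined by a chain inside their fibre of $\Pi_u$ whose steps have $\delta_1$-length less than $\eta/2$. Join consecutive points by continua whose images have diameter less than $\eta/2$, and let $K$ be their union.
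\qed

\begin{lemma}\label{fibres}
The fibres of $\Pi_u$ and $\Pi_s$ are connected and locally connected.
\end{lemma}

\paragraph{Proof:}
By symmetry, it suffices to treat $\Pi_u$, which we regard as a function on $M$. Let $\mathcal{P}$ be the set of unstable pairs $(x,y)$ of size at most $0$ with $\Pi_u(x) = \Pi_u(y)$. It is compact modulo $\Gamma$. Take $R \geq 0$ from Proposition \ref{proper} for $\delta_0$, and put $j = R + 3\kappa$.

Let $(x,y)$ be in $\mathcal{P}$. Lemma \ref{nearfibre} gives a chain from $x$ to $y$ in their leaf, with steps of size at most $-j-1$, whose points are all at $\delta_0$-distance less than $\lambda^{-j}$ from $x$. For a nearby pair in $\mathcal{P}$, the same intermediate $B$-coordinates give such a chain with steps of size at most $-j$. By Proposition \ref{proper}, we can move each intermediate point, by size at most $R-j$, into the fibre of the endpoints. The steps then have size at most $R - j + 2\kappa = -\kappa$. By compactness, every pair in $\mathcal{P}$ is joined, inside its own fibre, by a chain of bounded length with steps of size at most $-\kappa$.

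Powers of $\varphi$ carry fibres to fibres, so we may refine these chains repeatedly, as in Lemma \ref{chains}. All the points obtained stay in the fibre and in $U_{R'}(x)$, for a constant $R'$. The closure of the set of these points is compact, and any two of its points are joined within it by arbitrarily fine chains. So it is a continuum. After rescaling, we see that two points $x,y$ of one leaf and one fibre, with $|x,y|_u \leq n$, lie in a continuum contained in both the fibre and $U_{n+R'}(x)$. This proves both claims.
\qed

\paragraph{Proof of Theorem \ref{torus}:}
Only part 3 remains. Let $v \in \R^k$ lift the given point of $\T^k$, and put $M_0 = \Pi^{-1}(v)$. Then $M_0 = A_0 \times B_0$, where $A_0$ and $B_0$ are fibres of $\Pi_s$ and $\Pi_u$. By Lemma \ref{fibres}, both are connected and locally connected.

The map $p : M_0 \to X_0$ is a regular covering with deck group $\Gamma_0$, so $X_0$ is connected and locally connected. It is closed, invariant under $\varphi^n$ and closed under the bracket. Hence $(X_0,\varphi^n)$ is a Smale space, with constant $\theta^n$. If $\bar\gamma = v - L^n v$, then $\psi = \gamma\varphi^n$ is a lift preserving $M_0$. Since $E^s \cap \Z^k = 0$, we have $p(A \times \{b\}) \cap X_0 = p(A_0 \times \{b\})$ for $b \in B_0$. The same holds for unstable leaves. So $M_0$ is a splitting.

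Finally, a set of pairs in $M_0$ which is compact modulo $\Gamma_0$ has bounded $\ell$-distance. So an $r$-pseudo-orbit of $\psi$ in $M_0$ is an $r'$-pseudo-orbit of $\psi$ in $M$, with $r'$ depending only on $r$. Brackets are the same in $M_0$ and $M$, and the sizes for $\psi$ agree up to a bounded error. Since exponential type passes from $\varphi$ to $\psi$, it passes to $M_0$.
\qed

\subsection{Finite covers}

\begin{prop}\label{cover}
Let $1 < \lambda < \omega$. There is a subgroup $\Gamma'$ of finite index in $\Gamma$, normal in $G$, such that $\varphi$ has an eigenvalue of modulus at least $\lambda$ on $H_1(\Gamma';\R)$.
\end{prop}

\paragraph{Proof:}
Propositions \ref{exist} and \ref{lie} give an affine action of $G$ on $V$. Let $\rho$ be its linear part. The group $\rho(\Gamma)$ is relatively compact, so its elements are diagonalizable over $\C$. By Proposition \ref{roots}, they have finite order. By Schur's theorem, the finitely generated linear group $\rho(\Gamma)$ is finite.

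Let $\Gamma' = \Gamma \cap \ker\rho$. This group acts on $V$ by translations. They span $V$, since a finite union of $\Gamma'$-orbits is dense. We obtain a surjection $H_1(\Gamma';\R) \to V$ which intertwines the action of $\varphi$ with $\rho(\varphi)$.
\qed

\paragraph{Proof of Theorem \ref{betti}:}
One direction is Proposition \ref{cover}. For the other, a subgroup of finite index with infinite abelianization contains one which is also normal in $G$, because $\Gamma$ is finitely generated. Passing to the corresponding cover, we may assume that $k \geq 1$. By Proposition \ref{hyperbolic}, $\|L^n\|$ grows exponentially. Word length dominates the norm on $\Z^k$ up to a constant, so $\omega > 1$.
\qed

\section{Algebraic models}

We will argue by induction on the fibres. The following lemma ensures that the induction stops.

\begin{lemma}\label{entropy}
Suppose that $L$ has an eigenvalue of modulus at least $\lambda$, and let $1 < \lambda' < \lambda$. Then there are $n \geq 1$ and a point fixed by $L^n$ whose fibre $X_0$ satisfies
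$$
h(\varphi^n|_{X_0}) \leq n\,(h(\varphi) - \log\lambda').
$$
\end{lemma}

\paragraph{Proof:}
The number of points of $\T^k$ fixed by $L^n$ is $|\det(L^n - I)|$, which is at least $c\lambda^n$ for some $c > 0$. Since $L$ is expansive, these points are $(n,\eta')$-separated, for some $\eta'$ independent of $n$. Choose $\eta > 0$ so that $4\eta$ is an expansive constant for $\varphi$, and so that points within $\eta$ in $X$ have images within $\eta'$ in $\T^k$.

In the fibre over each of these points, choose a maximal $(n,\eta)$-separated set. The union of these sets is $(n,\eta)$-separated, so it has at most $e^{n h(\varphi) + o(n)}$ elements. All the fibres are non-empty. Hence, for large $n$, one of the sets, say $E \subset X_0$, has $\log \#E \leq n(h(\varphi) - \log\lambda')$. The sets
$$
\{ x \in X_0 \mid d(\varphi^i x, \varphi^i e) < 2\eta \ \text{ for } 0 \leq i < n \}, \qquad e \in E,
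$$
form an open cover of $X_0$. It is a generator for $\varphi^n$, by the choice of $\eta$. The entropy of $\varphi^n$ on $X_0$ is the entropy of this cover \cite[Chapter 7]{walters}, and so it is at most $\log \#E$.
\qed

\paragraph{Proof of Theorem \ref{main}:}
A hyperbolic infra-nilmanifold automorphism has polynomial global product structure \cite{ham}. By Lemma \ref{poly}, it has a splitting of exponential type, and this property is invariant under topological conjugacy.

For the converse, we prove the following statement by induction on $j \geq 0$: if a connected, locally connected Smale space with constant $\theta$ has a splitting of exponential type and $h(\varphi) < \frac{j}{2}\log\theta$, then $\Gamma$ is virtually polycyclic. There is nothing to prove if $j=0$ or if $X$ is a point.

Otherwise, Proposition \ref{omega} gives $\omega \geq \theta$. Apply Proposition \ref{cover} with $\lambda = \theta^{2/3}$, and replace $X$ by $M/\Gamma'$. This preserves $\theta$, the entropy and exponential type. Now apply Lemma \ref{entropy} with $\lambda' = \theta^{1/2}$. We obtain a fibre $X_0$ with
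$$
h(\varphi^n|_{X_0}) \leq n\Big(h(\varphi) - \frac{1}{2}\log\theta\Big) < \frac{j-1}{2}\log\theta^n.
$$
By Theorem \ref{torus}, $(X_0,\varphi^n)$ is a connected, locally connected Smale space, with constant $\theta^n$, and it has a splitting of exponential type. By the induction hypothesis, its deck group $\Gamma_0$ is virtually polycyclic. Since $\Gamma'/\Gamma_0 \cong \Z^k$, the groups $\Gamma'$ and $\Gamma$ are virtually polycyclic too. This completes the induction.

The entropy is finite, so the statement applies to the given system for some $j$. By Corollary \ref{polycyclic}, $\Gamma$ is virtually nilpotent, and Theorem \ref{nekthm} completes the proof.
\qed

\paragraph{Proof of Corollary \ref{anosov}:}
The universal cover $M$ is a splitting. Let $x_0, \ldots, x_k$ be an $r$-pseudo-orbit, and put $z_i = [x_i, \varphi^i x_0]$. By (\ref{logbound}) and Theorem \ref{main}, it suffices to show that $d^s(x_k,z_k)$ is at most exponential in $k$, with constants depending only on $r$.

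Assume the first condition. The universal cover of the mapping torus is $M \times \R$, and $(x,t) \mapsto (\varphi x, t-1)$ is a deck transformation. Its $i$th power carries the points $\xi_{i-1}$ and $\xi_i$, where $\xi_i = (\varphi^{-i}x_i, i)$, to $(\varphi x_{i-1}, -1)$ and $(x_i,0)$. So $d(\xi_0,\xi_k) = O(k)$. The strong stable leaf of $\xi_k$ meets the weak unstable leaf of $\xi_0$ at $(\varphi^{-k}z_k, k)$. The leafwise distance from $\xi_k$ to this point is comparable to $d^s(x_k,z_k)$, which gives the bound.

Assume the second condition. The point $w = [x_{i+1}, \varphi x_i]$ is at bounded unstable distance from $\varphi x_i$ and at bounded stable distance from $x_{i+1}$. Also $z_{i+1} = [w, \varphi z_i]$. Applying the hypothesis a bounded number of times gives
$$
d^s(x_{i+1},z_{i+1}) \leq C_r\,(1 + d^s(x_i,z_i)).
$$
Since $z_0 = x_0$, the bound follows.
\qed

\end{document}
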